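\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathrm{pr}}

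\title{De Rham's theorem on the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gangbo, Kim and Pacini proved that closed $1$-forms on $\cP_2(\bR^n)$ are exact, and asked to what extent their theory extends to other base manifolds. We compute the cohomology of differential forms in every degree, on every open subset $O$ of $\cP_p(M)$, when $M$ is a closed manifold or a Euclidean space and $1\le p<\infty$. The forms and their exterior derivatives are only assumed to be continuous.

Forms on Otto's tangent bundle satisfy de Rham's theorem: they compute the singular cohomology $H^\bullet(O)$. Forms that accept all velocities, as in Lions' calculus, compute the tensor product of $H^\bullet(O)$ with the free graded-commutative algebra on $H^1(M),\dots,H^{\lfloor p\rfloor}(M)$. For these forms the Poincar\'e lemma can thus fail near every measure, and the obstruction is a truncation of the cohomology of the infinite symmetric product of $M$.

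The proof combines an expansion of law-invariant multilinear forms over set partitions with a local superposition principle in several parameters.
\end{abstract}

\noindent{\bf Keywords:} Wasserstein space, Lions' calculus, de Rham cohomology, Poincar\'e lemma

\vspace{0.3cm}

\noindent{\bf MSC2020:} Primary: 58A12, 49Q22. Secondary: 58B10, 60B05, 55S15.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper determines when a closed differential form on the Wasserstein space is exact. In degree one, this amounts to recognising the vector fields that derive from a potential. In degree two, it concerns for instance the symplectic form behind Vlasov equations.

\subsection{A short review of differential forms on spaces of measures}

Since the work of Otto \cite{Otto}, the Wasserstein space has been treated as a Riemannian manifold whose tangent space at $\mu$ is the quotient of the vector fields in $L^2(\mu)$ by those with $\operatorname{div}(\mu v)=0$, see \cite{AGS,Lott}. Lions' calculus, for which we refer to \cite{CD}, represents $\mu$ by a random variable and allows all random velocities. Dello Schiavo and Pinamonti \cite{DSP} have recently argued that the bundle of all vector fields is the natural one for differential geometry, and have computed its Levi-Civita connection and curvature. In either picture the Wasserstein space has no charts, so that the de Rham theorems for infinite-dimensional manifolds do not apply.

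Differential forms on both bundles were introduced by Gangbo, Kim and Pacini \cite{GKP}, who call them forms and pseudo forms respectively. They establish a Green formula and deduce that closed regular $1$-forms on $\cP_2(\bR^n)$ are exact. In their introduction, they ask to what extent their results carry over to other manifolds, and they point out that the cohomological statement depends on the base. Indeed, on the torus the mean velocity is a closed $1$-form that is not exact. It plays a central role in the weak KAM theory of Gangbo and Tudorascu \cite{GT1,GT2}. These results concern degree one and the whole space. We know of no published computation in higher degrees, or on general open subsets.

The earlier result whose shape is closest to ours concerns a different space and a different cohomology. Albeverio, Daletskii and Lytvynov \cite{ADL} showed that the $L^2$-cohomology of a Poisson configuration space is a graded-symmetric algebra over the $L^2$-cohomology of the base. Their proof rests on the Poisson measure and the associated Laplacian, whereas we have no reference measure at our disposal.

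\subsection{From mean velocities to cohomology classes}

A closed $j$-form $\alpha$ on $M$ can be averaged over a population with position $X$ and velocities $V_1,\dots,V_j$:
\[
\hat\alpha(X;V_1,\dots,V_j)=\bE\big[\alpha_X(V_1,\dots,V_j)\big].
\]
By H\"older's inequality, this makes sense for velocities in $L^p$ when $j\le p$. It gives a closed form on $\cP_p(M)$, and so do wedge products of such averages.

One might expect all these forms to be exact, since $\cP_p(M)$ is convex. However, the segment $(1-s)\mu+s\nu$ is in general not generated by any velocity in $L^p$, so that convexity does not provide a homotopy along which forms can be integrated. In fact, the classes of $M$ survive in every neighbourhood of every measure, because a small fraction of the population is free to travel around $M$. The difficulty is to show that there is no other local obstruction.

\subsection{Contributions of this paper}

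Our main result is Theorem \ref{thm:main}. For an open set $O\subset\cP_p(M)$, it states that the complex $\cG^\bullet$ of forms on Otto's bundle and the complex $\cF^\bullet$ of forms on the full bundle satisfy
\[
H\big(\cG^\bullet(O)\big)\cong H^\bullet(O),
\qquad
H\big(\cF^\bullet(O)\big)\cong H^\bullet(O)\otimes
\operatorname{Sym}\Big(\bigoplus_{1\le j\le p}H^j(M)\Big),
\]
where $\operatorname{Sym}$ denotes the free graded-commutative algebra. This answers the cohomological part of the question of \cite{GKP} for all closed manifolds, and gives the vanishing theorem over $\bR^n$ in all degrees.

When $p\ge\dim M$, the last factor is the real cohomology of the infinite symmetric product of $M$, see \cite{DT,Mac}. The truncation for smaller $p$ is reminiscent of White's theorem \cite{White}, according to which Sobolev maps retain homotopical information only up to a dimension determined by their exponent.

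The proof has two main ingredients. The first one, Proposition \ref{prop:expansion}, shows that any continuous form is a sum of terms indexed by set partitions with blocks of size at most $p$. Each block enters only through a conditional moment of the velocities. We use here the indexing by partitions, with one free variable per block, that Delarue and Salkeld \cite{DS} set up for iterated Lions derivatives. In our situation the structure has to be deduced from law invariance alone, in the spirit of the description of permutation-invariant tensors by the partition algebra \cite{Jones}.

The second ingredient, Proposition \ref{prop:superposition}, shows that smooth families of such moments that satisfy the natural closedness condition are locally generated by a random smooth map. With one parameter, this is the flow representation for the continuity equation \cite{AGS}. With several parameters, Lavenant \cite{Lav} showed that one cannot in general follow prescribed velocity fields. We prescribe their conditional moments instead, and realise these by random signs.

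Together, the two results allow us to integrate a form along a \emph{linear} homotopy supplied by Hodge theory. The remaining tools are classical: de Rham's regularisation by averaging over maps \cite{deRham}, and the sheaf-theoretic passage from local to global.

\subsection{Organisation}

Section \ref{sec:forms} defines the two complexes and states the results. The expansion over partitions is established in Section \ref{sec:expansion}. Section \ref{sec:kernels} contains the superposition principle and the homotopy formula that it yields. The main results are proved in Section \ref{sec:proofs}.

\subsection{Notations and classical results}
\label{subsec:notation}

We fix $p\in[1,\infty)$. Throughout, $M$ is either a closed connected smooth manifold of dimension $n\ge1$, embedded in some $\bR^\ell$ and given the induced metric, or $M=\bR^n$, in which case $\ell=n$. The complexes below do not depend on the embedding. We write $dx$ for the Riemannian measure, $\Omega^j(M)$ for the smooth $j$-forms and $H^j$ for singular cohomology with real coefficients.

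The law of $X$ is $\cL(X)$, and $W_p$ is the Wasserstein distance associated with the ambient Euclidean distance. Convergence for $W_p$ means convergence of the integrals of all continuous functions with growth of order at most $p$. On a closed manifold, all the distances $W_p$ induce the weak topology.

We write $\scP[k]$ for the set of partitions of $\{1,\dots,k\}$, and $\scP_p[k]$ for the subset of those whose blocks have at most $p$ elements. For $B=\{i_1<\dots<i_j\}$, we set $v_B=v_{i_1}\wedge\dots\wedge v_{i_j}$. We also fix a smooth function $\lambda:\bR\to[0,1]$ with $\lambda(0)=0$ and $\lambda(1)=1$.

\subsubsection*{Continuous forms}

The usual calculus extends, by mollification, to continuous forms on open subsets of $\bR^m$ whose distributional differential is continuous. We use the Leibniz rule and, for such a form $\eta$ on $\bR\times U$, the homotopy formula
\begin{equation}
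\label{eq:classical}
i_1^*\eta-i_0^*\eta
=d\int_0^1 i_s^*(\iota_{\partial_s}\eta)\,ds+\int_0^1 i_s^*(\iota_{\partial_s}d\eta)\,ds,
\qquad i_s(u)=(s,u).
\end{equation}

\subsubsection*{Hodge theory}

On a closed Riemannian manifold, the $L^2$-orthogonal projection $\Pi$ onto harmonic forms has finite rank, and each de Rham class contains exactly one harmonic form. Moreover, $d\Pi=\Pi d=0$ and
\begin{equation}
\label{eq:hodge}
I-\Pi=dQ+Qd,
\end{equation}
where $Q$, the composition of $d^*$ with the Green operator, acts continuously on smooth forms and on distributional forms. See \cite{deRham}.

\subsubsection*{Sheaves}

We use the following facts on a metrisable, locally contractible space, see \cite{Bredon,Godement}. A sheaf of modules over a sheaf of rings with partitions of unity is fine.
\begin{enumerate}[label=(S\arabic*)]
\item The global sections of a resolution of the constant sheaf $\bR$ by fine sheaves compute singular cohomology. The isomorphism respects products if the resolution is a sheaf of differential graded algebras.
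\item Consider a morphism between two complexes of fine sheaves that vanish in negative degrees. If it induces an isomorphism on the cohomology of each stalk, then it does so on the cohomology of global sections.
\end{enumerate}

\section{Differential forms and their cohomology}
\label{sec:forms}

We first introduce the two complexes, using random variables as in Lions' calculus. The main statements are collected in Subsection \ref{subsec:results}. From now on, $O$ is an open subset of $\cP_p(M)$.

\subsection{Definition of the two complexes}

\begin{definition}
\label{def:form}
A \emph{$k$-frame} is a $p$-integrable random variable $(X;V)=(X;V_1,\dots,V_k)$, on an arbitrary probability space, with $X\in M$ and $V_i\in T_XM$.

A \emph{$k$-form on $O$} is a real function $\omega(X;V)$ of the $k$-frames with $\cL(X)\in O$ such that
\begin{enumerate}[label=(\roman*)]
\item $\omega(X;V)$ depends only on the law of $(X;V)$, and does so continuously for $W_p$;
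\item $\omega$ is multilinear and alternating in $V_1,\dots,V_k$.
\end{enumerate}
\end{definition}

Continuity at $(X;0,\dots,0)$ and multilinearity give, for each $\mu\in O$, a constant $C_\mu$ such that
\begin{equation}
\label{eq:bound}
|\omega(X;V)|\le C_\mu\prod_{i=1}^k\|V_i\|_{L^p}
\qquad\text{whenever }\cL(X)=\mu .
\end{equation}

\begin{remark}
\label{rem:pseudo}
The frames with $V_i=v_i(X)$, for smooth compactly supported vector fields $v_i$, are dense among all frames. To see this, approximate a frame by one with finitely many values, and then move the base points so that they become distinct.

A form is therefore determined by the multilinear maps $(v_1,\dots,v_k)\mapsto\omega(X;v_1(X),\dots,v_k(X))$ on vector fields in $L^p(\mu)$. In the language of \cite{GKP}, our forms are the pseudo forms that extend continuously to all frames.
\end{remark}

\begin{definition}
\label{def:d}
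Let $U\subset\bR^m$ be open. A \emph{plot} is a random smooth map $X:U\to M$, $u\mapsto X_u$, such that $X$ and each of its derivatives are bounded by deterministic constants on compact subsets of $U$. If $\cL(X_u)\in O$ for all $u$, a $k$-form $\omega$ on $O$ induces the continuous $k$-form
\[
(\omega_X)_u(w_1,\dots,w_k)=\omega\big(X_u;DX_uw_1,\dots,DX_uw_k\big)
\]
on $U$. We write $d\omega=\eta$ if $\eta$ is a $(k+1)$-form on $O$ such that $d(\omega_X)=\eta_X$, in the sense of distributions, for all such plots. The space of $k$-forms that have an exterior derivative is denoted by $\cF^k(O)$.
\end{definition}

Bounded frames are dense, and each of them is the first-order jet at $u=0$ of the plot
\begin{equation}
\label{eq:expplot}
X_u=\exp_X\Big(\sum_iu_iV_i\Big).
\end{equation}
Hence $d\omega$ is unique. Since $d^2=0$ for distributions, $\cF^\bullet(O)$ is a complex. With the usual wedge product, $\cF^\bullet$ is a sheaf of differential graded algebras on $\cP_p(M)$. Plots parametrised by a manifold are defined in charts.

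\begin{definition}
A velocity $V$ at $X$ is \emph{null} if $\bE[df_X(V)]=0$ for all $f\in C_c^\infty(M)$. A form is an \emph{Otto form} if it vanishes as soon as one of its velocities is null. We write $\cG^k(O)$ for the space of $\omega\in\cF^k(O)$ such that $\omega$ and $d\omega$ are Otto forms.
\end{definition}

For $V=v(X)$, nullity means $\operatorname{div}(\mu v)=0$, so that Otto forms are those that descend to Otto's tangent spaces. The spaces $\cG^k$ form a subsheaf of differential graded algebras of $\cF^\bullet$. When $M=\bR^n$, a cut-off argument shows that a null velocity satisfies $\bE[df_X(V)]=0$ for all smooth $f$ with
\begin{equation}
\label{eq:growth}
|f(x)|\le C(1+|x|^p),\qquad |df_x|\le C(1+|x|^{p-1}).
\end{equation}

\begin{example}
\label{ex:hat}
Let $M$ be closed and $\alpha\in\Omega^j(M)$ with $j\le p$. Then
\[
\hat\alpha(X;V_1,\dots,V_j)=\bE\big[\alpha_X(V_1,\dots,V_j)\big]
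\]
is a $j$-form. Along a plot we have $\hat\alpha_X=\bE[X^*\alpha]$. Therefore $d\hat\alpha=\widehat{d\alpha}$ if $j+1\le p$, and $d\hat\alpha=0$ if $d\alpha=0$.

For either choice of $M$, the cylinder functions $\mu\mapsto F(\int f_1d\mu,\dots,\int f_md\mu)$ belong to $\cG^0$, provided $F$ is smooth and the $f_i$ are smooth and satisfy \eqref{eq:growth}.
\end{example}

\subsection{De Rham's theorem and its defect}
\label{subsec:results}

Let $\cA=\cA_p(M)$ be the free graded-commutative algebra on $\bigoplus_{1\le j\le p}H^j(M)$. It is an exterior algebra on the classes of odd degree and a polynomial algebra on the classes of even degree. In particular, $\cA_p(\bR^n)=\bR$.

We represent each generator by its harmonic form $\alpha$, and extend $\alpha\mapsto\hat\alpha$ multiplicatively. This gives a morphism $a\mapsto\hat a$ from $\cA$ to the closed forms on $\cP_p(M)$. The class of $\hat a$ does not depend on the representatives, because $\widehat{d\gamma}=d\hat\gamma$ whenever $d\gamma$ has degree at most $p$.

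\begin{theorem}
\label{thm:main}
Let $1\le p<\infty$, let $M$ be a closed connected manifold or a Euclidean space, and let $O\subset\cP_p(M)$ be open. Then:
\begin{enumerate}[label=\upshape(\roman*)]
\item The cohomology of $\cG^\bullet(O)$ is isomorphic, as a graded algebra, to $H^\bullet(O)$.
\item The map $[\eta]\otimes a\mapsto[\eta\wedge\hat a]$ is an isomorphism of graded algebras
\[
H\big(\cG^\bullet(O)\big)\otimes\cA_p(M)\longrightarrow H\big(\cF^\bullet(O)\big).
\]
\end{enumerate}
\end{theorem}

On the whole space, exactness in degree $k$ can be tested with $k$ particles. For $x\in M^k$, let $X^{(k)}_x=x_I$, where $I$ is uniform on $\{1,\dots,k\}$. This is a plot on $M^k$, whose law at $x$ is the empirical measure $\frac1k\sum_i\delta_{x_i}$.

\begin{corollary}
\label{cor:global}
On $O=\cP_p(M)$, every closed Otto form of positive degree has a primitive in $\cG^\bullet(O)$. With $b_j=\dim H^j(M)$, we have
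\[
\sum_{k\ge0}t^k\dim H^k\big(\cF^\bullet(O)\big)
=\prod_{\substack{1\le j\le p\\ j\text{ odd}}}(1+t^j)^{b_j}
\prod_{\substack{1\le j\le p\\ j\text{ even}}}(1-t^j)^{-b_j}.
\]
Moreover, a closed form $\omega\in\cF^k(O)$, $k\ge1$, is exact if and only if $\omega_{X^{(k)}}$ has zero class in $H^k(M^k)$.
\end{corollary}

We postpone both proofs to Section \ref{sec:proofs}, and first illustrate the statements.

\begin{example}
All the spaces $\cP_p(S^3)$ have the same points and the same topology. Nevertheless, the Poincar\'e lemma holds for $\cF^\bullet$ when $p<3$, and fails on every non-empty open set when $p\ge3$.
\end{example}

\begin{example}
Let $(M,\sigma)$ be a closed symplectic manifold and $p\ge2$. The form $\hat\sigma$ is the analogue over $M$ of the symplectic form of \cite{AG,GKP}. Since $[\sigma]\neq0$, none of the wedge powers of $\hat\sigma$ is exact on any non-empty open set.
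\end{example}

\begin{example}
Let $M$ be the circle, $Z(\mu)=\int e^{i\theta}d\mu(\theta)$ and $O=\{Z\ne0\}$. The segments from $\mu$ to $\delta_{\arg Z(\mu)}$ show that $O$ has the homotopy type of a circle. Hence $H(\cF^\bullet(O))$ is the exterior algebra on two generators. One is the velocity $d\arg Z$ of the mean phase, which is an Otto form. The other is the mean velocity $\widehat{d\theta}$ of the particles.
\end{example}

\begin{remark}
The regularity class of \cite{GKP} is defined by a first-order expansion along optimal couplings, and their Green formula covers curves that are much rougher than our plots. We do not claim to recover that formula. Non-compact manifolds other than $\bR^n$ are not treated here either.
\end{remark}

\section{Expansions over partitions}
\label{sec:expansion}

In this section $M$ is closed. Our aim is to show that a form sees the velocities only through the conditional moments $\bE[V_B\,|\,X]$ with $|B|\le p$. We regard these moments as functions on $M$.

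\subsection{Law-invariant multilinear forms}

We start with scalar velocities. Fix $\mu\in\cP_p(M)$ and take the probability space $M\times[0,1]$, with $\bP=\mu\otimes\mathrm{Leb}$ and $X$ the first coordinate. Every joint law whose first marginal is $\mu$ can be realised on this space by a pair with first component $X$.

\begin{lemma}
\label{lem:scalar}
Let $L$ be a bounded $k$-linear form on $L^\infty(\bP)$ such that $L(f_1,\dots,f_k)$ depends only on the law of $(X,f_1,\dots,f_k)$. Then there are bounded multilinear forms $c_\pi$ on $L^\infty(\mu)^\pi$, for $\pi\in\scP[k]$, such that
\[
L(f_1,\dots,f_k)=\sum_{\pi\in\scP[k]}c_\pi\bigg(\Big(\bE\Big[\prod_{i\in B}f_i\,\Big|\,X\Big]\Big)_{B\in\pi}\bigg).
\]
\end{lemma}

\begin{proof}
We say that $(f_1,\dots,f_k)$ has \emph{type $\pi$} if there are disjoint events $(E_B)_{B\in\pi}$ such that $f_i=\one_{E_B}$ for $i\in B$. We argue by descending induction on $r$. Suppose that $L$ vanishes on all tuples whose type has more than $r$ blocks, which is an empty condition for $r=k$.

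Let $\pi$ have $r$ blocks. By law invariance, the value of $L$ on a tuple of type $\pi$ depends only on the functions $g_B=\bP(E_B\,|\,X)$. We denote it by $c_\pi((g_B)_B)$. Every family with $g_B\ge0$ and $\sum_Bg_B\le1$ occurs in this way.

Split one event $E_B$ into two disjoint events and expand by multilinearity. The terms that involve both pieces have a type with $r+1$ blocks, so they vanish. Thus $c_\pi$ is additive in each $g_B$. Being also bounded, it is positively homogeneous on its domain, and it extends to a bounded multilinear form on $L^\infty(\mu)^\pi$.

Let $L_\pi(f)=c_\pi((\bE[\prod_{i\in B}f_i\,|\,X])_B)$. This form satisfies the assumptions of the lemma, and it agrees with $L$ on tuples of type $\pi$. On a tuple of type $\sigma$, it vanishes unless each block of $\pi$ lies in a block of $\sigma$. If $\sigma$ has at least $r$ blocks, that condition forces $\sigma=\pi$. Therefore $L-\sum_{|\pi|=r}L_\pi$ vanishes on all tuples whose type has at least $r$ blocks, and the induction can proceed with this difference.

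After the step $r=1$, the remainder vanishes on all tuples of indicators of events that are pairwise equal or disjoint. It then vanishes on simple functions by multilinearity, and everywhere by boundedness.
\end{proof}

\subsection{The expansion of a differential form}

\begin{proposition}
\label{prop:expansion}
Let $\omega$ be a $k$-form on $O$. For $\mu\in O$ and $\pi\in\scP_p[k]$, there is a multilinear form $\omega_\pi(\mu)$ on $\prod_{B\in\pi}L^\infty(\mu;\Lambda^{|B|}TM)$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item For every bounded frame with $\cL(X)=\mu$,
\begin{equation}
\label{eq:expansion}
\omega(X;V)=\sum_{\pi\in\scP_p[k]}\omega_\pi(\mu)\Big(\big(\bE[V_B\,|\,X]\big)_{B\in\pi}\Big).
\end{equation}
\item The map $(\mu,(Z_B)_B)\mapsto\omega_\pi(\mu)((Z_B)_B)$ is continuous on $O\times\prod_{B\in\pi}C(M;\Lambda^{|B|}TM)$.
\item If $\omega$ is an Otto form, only the partition into singletons contributes. For this partition, $\omega_\pi(\mu)(Z_1,\dots,Z_k)=\omega(X;Z_1(X),\dots,Z_k(X))$.
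\end{enumerate}
\end{proposition}

For $k=0$, the sum has a single term, which is $\omega(\mu)$.

\begin{proof}
Let $e_a(x)$ be the orthogonal projection on $T_xM$ of the $a$-th basis vector of $\bR^\ell$. Then $V_i=\sum_aV_i^ae_a(X)$, where the $V_i^a$ are the coordinates of $V_i$. Thanks to \eqref{eq:bound}, Lemma \ref{lem:scalar} applies to each of the forms
\[
(f_1,\dots,f_k)\longmapsto\omega\big(X;f_1e_{a_1}(X),\dots,f_ke_{a_k}(X)\big).
\]
Summing over $a_1,\dots,a_k$, we obtain multilinear forms $\tilde\omega_\pi$ on bounded tensor fields such that
\begin{equation}
\label{eq:tensor}
\omega(X;V)=\sum_{\pi\in\scP[k]}\tilde\omega_\pi\bigg(\Big(\bE\Big[\bigotimes_{i\in B}V_i\,\Big|\,X\Big]\Big)_{B\in\pi}\bigg).
\end{equation}

We now isolate one term. Fix $\pi$ and choose disjoint events $(E_B)_{B\in\pi}$ with probabilities $\delta_B>0$. For each block, let $(\varepsilon_i)_{i\in B}$ be uniform among the vectors of signs with product $1$. We take $X$, the family of events and these sign vectors to be independent, and we set $\xi_i=\varepsilon_i\one_{E_B}$ for $i\in B$.

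For a non-empty set $C$, the expectation of $\prod_{i\in C}\xi_i$ equals $\delta_C$ if $C\in\pi$, and it vanishes otherwise. Hence, for bounded vector fields $z_1,\dots,z_k$, Equation \eqref{eq:tensor} gives
\begin{equation}
\label{eq:isolate}
\omega\big(X;\xi_1z_1(X),\dots,\xi_kz_k(X)\big)
=\Big(\prod_{B\in\pi}\delta_B\Big)\,
\tilde\omega_\pi\bigg(\Big(\bigotimes_{i\in B}z_i\Big)_{B\in\pi}\bigg).
\end{equation}
By means of the fields $e_a$, every bounded tensor field is a finite sum of products of bounded vector fields. So \eqref{eq:isolate} determines $\tilde\omega_\pi$, and all the claims follow from it.

If $i$ and $j$ lie in the same block, exchanging $\xi_i$ and $\xi_j$ preserves the joint law. Since $\omega$ is alternating, the left-hand side of \eqref{eq:isolate} changes sign when $z_i$ and $z_j$ are exchanged. Thus $\tilde\omega_\pi$ factors through the wedge product in each block, and this defines $\omega_\pi(\mu)$.

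By \eqref{eq:bound}, the left-hand side of \eqref{eq:isolate} is $O(\prod_B\delta_B^{|B|/p})$. If some block has $|B|>p$, we let the corresponding $\delta_B$ tend to zero and find that $\omega_\pi(\mu)=0$. This proves (i).

For (ii), take $\delta_B=1/k$. If $\mu$ converges weakly and the continuous fields $z_i$ converge uniformly, then the law of the frame in \eqref{eq:isolate} converges for $W_p$. It remains to decompose $Z_B$ as $\sum_aZ_B^a\,e_{a_1}\wedge\dots\wedge e_{a_{|B|}}$, where the $Z_B^a$ are its coordinates in $\Lambda^{|B|}\bR^\ell$.

Finally, if $i$ lies in a block with at least two elements, then $\bE[\xi_i]=0$ and $\xi_iz_i(X)$ is null. This gives the first claim in (iii). The second one is \eqref{eq:expansion} for $V_i=Z_i(X)$.
\end{proof}

In particular, $\omega_X$ depends on a plot $X$ only through the \emph{mean pull-back}
\[
S_X:\Omega^\bullet(M)\to\Omega^\bullet(U),\qquad S_X\alpha=\bE[X^*\alpha].
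\]
Indeed, $S_X$ on functions gives $\cL(X_u)$, and $S_X$ on $j$-forms gives the conditional moments of order $j$.

\section{Superposition and homotopies}
\label{sec:kernels}

The operator $S_X$ is linear and commutes with $d$. In this section, we show that all smooth positive operators with these two properties are locally of this form. This will allow us to pull back forms by such operators.

\subsection{A local superposition principle}

\begin{definition}
\label{def:kernel}
Let $M$ be closed and let $N$ be a manifold. A \emph{kernel from $N$ to $M$} is a degree-preserving linear map $A:\Omega^\bullet(M)\to\Omega^\bullet(N)$ that commutes with $d$ and is given by
\[
(A\alpha)_y(w)=\int_M\alpha_x\big(a_j(y,x)w\big)\,dx,
\qquad \alpha\in\Omega^j(M),\quad w\in\Lambda^jT_yN.
\]
Here the linear maps $a_j(y,x):\Lambda^jT_yN\to\Lambda^jT_xM$ are smooth in $(y,x)$, and we require $a_0>0$ and $\int_Ma_0(y,x)\,dx=1$.
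\end{definition}

\begin{proposition}
\label{prop:superposition}
Let $S$ be a kernel from an open set $U\subset\bR^m$ to $M$. Then each point of $U$ has a neighbourhood on which $S=S_X$ for some plot $X$.
\end{proposition}

\begin{proof}
We may assume that $U$ is a ball and that the point is its centre $0$. If $M$ is not orientable, the forms $\Theta$, $\nu$ and $\beta$ below take values in the orientation bundle of $M$. This requires no change in the argument, since each diffeomorphism that we use is supported in a chart and is close to the identity.

\emph{Step 1: a closed form on $U\times M$.}
We write $\int_M$ for integration along the fibres of $U\times M\to U$, with the convention $\int_Mdu_I\wedge\gamma=du_I\int_M\gamma$. It commutes with $d$. Contracting the Riemannian density with the multivector fields $a_j(u,\cdot)\partial_{u_I}$, we find a smooth $n$-form $\Theta$ on $U\times M$ such that
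\[
S\alpha=\int_M\alpha\wedge\Theta\qquad\text{for all }\alpha\in\Omega^\bullet(M).
\]
Since $dS=Sd$, we have $\int_M\alpha\wedge d\Theta=0$ for all $\alpha$. Hence $d\Theta=0$.

The restriction $\nu$ of $\Theta$ to $\{0\}\times M$ is a smooth positive probability density. The homotopy $(t,u,x)\mapsto(tu,x)$ gives
\[
\Theta=\nu+d\beta,
\]
where $\beta$ is a smooth $(n-1)$-form all of whose coefficients vanish at $u=0$.

\emph{Step 2: reduction to one monomial.}
Cover $M$ by finitely many charts in which $\nu=dx_1\wedge\dots\wedge dx_n$. Such charts are obtained by integrating the density along the first coordinate. Using a partition of unity on $M$, we write $\beta=\frac1L\sum_{l=1}^L\beta_l$, where each $\beta_l$ is a monomial supported over a compact subset of one chart. Then
\begin{equation}
\label{eq:convex}
\Theta=\frac1L\sum_{l=1}^L(\nu+d\beta_l).
\end{equation}
Fix $l$. After renumbering the coordinates, we have for some $j\in\{0,\dots,n-1\}$
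\[
\beta_l=b(u,x)\,du_1\wedge\dots\wedge du_j\wedge dx_{j+2}\wedge\dots\wedge dx_n,
\qquad b(0,\cdot)=0.
\]

\emph{Step 3: random signs.}
Let $\chi$ be a smooth function, compactly supported in the chart and equal to $1$ near the compact set that carries $b$. Let $(\varepsilon_0,\dots,\varepsilon_j)$ be uniform among the vectors of signs with product $1$. We set
\[
\Psi(u,x)=\big(x_1+\varepsilon_0b(u,x),\ x_2+\varepsilon_1\chi(x)u_1,\ \dots,\ x_{j+1}+\varepsilon_j\chi(x)u_j,\ x_{j+2},\dots,x_n\big)
\]
in the chart, and $\Psi(u,x)=x$ elsewhere. Since $\Psi(0,\cdot)$ is the identity, $\Psi_u=\Psi(u,\cdot)$ is a diffeomorphism of $M$ for $u$ small.

We expand $\Psi^*\nu$ as a form on $U\times M$. Any product of some but not all of the signs has zero mean, so that
\begin{align*}
\bE[\Psi^*\nu]
&=\nu+db\wedge d(\chi u_1)\wedge\dots\wedge d(\chi u_j)\wedge dx_{j+2}\wedge\dots\wedge dx_n
=\nu+d\beta_l.
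\end{align*}
We now choose $l$ uniformly at random as well. By \eqref{eq:convex}, we obtain a random map $\Psi$ with finitely many values such that $\bE[\Psi^*\nu]=\Theta$ near $u=0$.

\emph{Step 4: the plot.}
Let $Y$ have law $\nu$ and be independent of $\Psi$, and set $X_u=\Psi_u^{-1}(Y)$. This is a plot near $u=0$. For a fixed value of $\Psi$, the change of variables $(u,y)\mapsto(u,\Psi_u^{-1}(y))$ preserves fibre integrals and turns $\Psi^*\nu$ into $\nu$. Hence
\[
\int_M\alpha\wedge\Psi^*\nu=\bE[X^*\alpha\,|\,\Psi].
\]
Taking expectations, we get $S\alpha=S_X\alpha$.
\end{proof}

\subsection{Pull-back by a kernel}

Let $M$ be closed, and let $N$ be $M$ or $\bR\times M$. Frames, plots and null velocities on $N$ are defined as on $M$. Consider a kernel $A$ from $N$ to $M$ and a frame $(Y;W)$ on $N$ with $Y$ bounded. For $|B|\le p$, we set
\[
\rho(x)=\bE[a_0(Y,x)],\qquad
Z_B(x)=\frac{1}{\rho(x)}\,\bE\big[a_{|B|}(Y,x)W_B\big].
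\]
These are smooth functions of $x$, characterised by
\begin{equation}
\label{eq:moments}
\int_Mf\rho\,dx=\bE[Af(Y)],\qquad
\int_M\alpha(Z_B)\rho\,dx=\bE\big[(A\alpha)_Y(W_B)\big].
\end{equation}
For $\omega\in\cF^k(O)$, and whenever $\rho\,dx\in O$, we define
\begin{equation}
\label{eq:sharp}
A^\sharp\omega(Y;W)=\sum_{\pi\in\scP_p[k]}\omega_\pi(\rho\,dx)\big((Z_B)_{B\in\pi}\big).
\end{equation}

\begin{proposition}
\label{prop:pullback}
On its domain of definition, $A^\sharp\omega$ has the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item It is multilinear and alternating in $W$. It depends continuously on the law of $(Y;W)$, as long as $Y$ stays in a fixed compact set.
\item Along every plot $Y$, we have $d\big((A^\sharp\omega)_Y\big)=(A^\sharp d\omega)_Y$.
\item If $\omega$ is an Otto form and one of the $W_i$ is null, then $A^\sharp\omega(Y;W)=0$.
\end{enumerate}
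\end{proposition}

\begin{proof}
Multilinearity is clear from \eqref{eq:sharp}. For $|B|\le p$, the integrand $a_{|B|}(Y,x)W_B$ and its derivative in $x$ have growth of order at most $p$ in $W$. Moreover, $\rho$ is bounded from below. Thus $\rho$ and $Z_B$ depend continuously, in uniform norm, on the law of the frame. Continuity of $A^\sharp\omega$ follows from Proposition \ref{prop:expansion}(ii).

Let $Y$ be a plot on $U$. The composition $S=S_Y\circ A$ is a kernel from $U$ to $M$. By Proposition \ref{prop:superposition}, we can locally write $S=S_X$ for a plot $X$ in $M$. Take $w_1,\dots,w_k\in\bR^m$ and $W_i=DY_uw_i$. By \eqref{eq:moments}, the law of $X_u$ is $\rho\,dx$, and the conditional moments of the velocities $DX_uw_i$ are the fields $Z_B$. Comparing \eqref{eq:expansion} with \eqref{eq:sharp}, for $\omega$ and then for $d\omega$, we obtain
\[
(A^\sharp\omega)_Y=\omega_X,\qquad (A^\sharp d\omega)_Y=(d\omega)_X .
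\]
This proves (ii). Applied to plots of the form \eqref{eq:expplot}, it also shows that $A^\sharp\omega$ is alternating on bounded frames, and hence on all frames by continuity.

If $\omega$ is an Otto form, Proposition \ref{prop:expansion}(iii) gives $A^\sharp\omega(Y;W)=\omega(X;Z_1(X),\dots,Z_k(X))$ with $\cL(X)=\rho\,dx$. If $W_i$ is null, then $\bE[df(Z_i(X))]=\bE[d(Af)_Y(W_i)]=0$ for all $f$. So $Z_i(X)$ is null, and (iii) follows.
\end{proof}

\subsection{The homotopy formula}

We shall use two kinds of homotopies. The first kind is a kernel $A$ from $\bR\times M$ to a closed manifold $M$.

The second kind makes sense for either choice of $M$. A \emph{random homotopy} is a random smooth map $\Phi:\bR\times M\to M$ whose derivatives are bounded by deterministic constants on compact sets, and which satisfies
\[
|\Phi|+|\partial_s\Phi|\le C(1+|x|),\qquad |D_x\Phi|\le C
\]
locally uniformly in $s$. Taking $\Phi$ independent of the frame, we define
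\[
\Phi^\sharp\omega(Y;W)=\omega\big(\Phi(Y);D\Phi(Y)W_1,\dots,D\Phi(Y)W_k\big).
\]

Let $\Lambda$ stand for $A^\sharp$ or $\Phi^\sharp$. Suppose that $O'$ is an open set such that $\Lambda\omega$ is defined at $Y=(s,X)$ whenever $s\in\bR$ and $\cL(X)\in O'$. We set
\begin{align*}
\Lambda_s\omega(X;V_1,\dots,V_k)&=\Lambda\omega\big((s,X);(0,V_1),\dots,(0,V_k)\big),\\
K\omega(X;V_1,\dots,V_{k-1})&=\int_0^1\Lambda\omega\big((s,X);(1,0),(0,V_1),\dots,(0,V_{k-1})\big)\,ds,
\end{align*}
with $K\omega=0$ if $k=0$.

\begin{lemma}
\label{lem:homotopy}
The operator $K$ maps $\cF^k(O)$ to $\cF^{k-1}(O')$ and $\cG^k(O)$ to $\cG^{k-1}(O')$. Moreover,
\begin{equation}
\label{eq:homotopy}
\Lambda_1\omega-\Lambda_0\omega=dK\omega+Kd\omega .
\end{equation}
\end{lemma}

\begin{proof}
The integrand that defines $K\omega$ is jointly continuous in $s$ and in the law of $(X;V)$. For $A^\sharp$, this is Proposition \ref{prop:pullback}(i). For $\Phi^\sharp$, it follows from the growth bounds. Hence $K\omega$ is a form on $O'$, and so are $Kd\omega$ and $\Lambda_s\omega$.

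Let $X$ be a plot with laws in $O'$, and consider the plot $Y_{s,u}=(s,X_u)$ on $\bR\times U$. The continuous form $\eta=(\Lambda\omega)_Y$ has differential $(\Lambda d\omega)_Y$. For $A^\sharp$, this is Proposition \ref{prop:pullback}(ii). For $\Phi^\sharp$, it is the definition of $d\omega$, applied to the plot $\Phi(s,X_u)$. Formula \eqref{eq:classical} now reads
\[
d\big((K\omega)_X\big)=\big(\Lambda_1\omega-\Lambda_0\omega-Kd\omega\big)_X .
\]
This shows that $K\omega\in\cF^{k-1}(O')$ and proves \eqref{eq:homotopy}.

Finally, suppose that $V_i$ is null at $X$. Then $(0,V_i)$ is null at $(s,X)$. Also $D_x\Phi(s,X)V_i$ is null at $\Phi(s,X)$, as we see by testing $V_i$ against $x\mapsto\bE[f(\Phi(s,x))]$. Therefore, if $\omega\in\cG^k(O)$, then $K\omega$, $Kd\omega$ and $\Lambda_s\omega$ are Otto forms. By \eqref{eq:homotopy}, so is $dK\omega$.
\end{proof}

\section{Proof of the results of Subsection \ref{subsec:results}}
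\label{sec:proofs}

We first compute the cohomology of the two complexes near a given measure. For closed $M$, we show that the forms $\hat a$ generate it and that they satisfy no relation. The Euclidean case is then reduced to the case of a sphere.

\subsection{A local homotopy onto harmonic moments}

\begin{proposition}
\label{prop:local}
Let $M$ be closed and $\mu_0\in O$. There is an open neighbourhood $O'\subset O$ of $\mu_0$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every closed $\omega\in\cF^k(O)$ can be written on $O'$ as $\hat a+d\eta$, with $a\in\cA^k$ and $\eta\in\cF^{k-1}(O')$. In particular, $\omega$ is constant on $O'$ if $k=0$.
\item If in addition $\omega\in\cG^k(O)$ and $k\ge1$, we can take $a=0$ and $\eta\in\cG^{k-1}(O')$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use balls for $W_1$, which are convex. Choose $r>0$ with $B(\mu_0,2r)\subset O$, and let $O'=B(\mu_0,r)$.

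\emph{Step 1: a small smoothing homotopy.}
Let $G$ be a random vector in $\bR^\ell$ with a smooth density that is positive exactly on the open unit ball. Set $\phi_t(x)=\exp_x(t\,\pr_xG)$, where $\pr_x$ is the orthogonal projection on $T_xM$. Let $\kappa>0$ be smaller than the injectivity radius.

For each $x$, the map $g\mapsto\exp_x(\kappa\,\pr_xg)$ is a submersion near the closed unit ball. Integrating along its fibres, we see that $P_\kappa\alpha=\bE[\phi_\kappa^*\alpha]$ has a smooth integral kernel. The scalar part of this kernel is non-negative, and it is positive at pairs of points at geodesic distance less than $\kappa$. As $M$ is compact and connected, the scalar part of the kernel of $P_\kappa^L$ is positive everywhere for some integer $L$.

We define a random homotopy as follows. With probability $1-\delta$, we let $\Phi(s,\cdot)=\phi_{\lambda(s)\kappa}$. With probability $\delta$, we let $\Phi(s,\cdot)$ be the composition of $L$ independent copies of that map. Then $\Phi(0,\cdot)$ is the identity, and
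\[
P\alpha=\bE\big[\Phi(1,\cdot)^*\alpha\big]=(1-\delta)P_\kappa\alpha+\delta P_\kappa^L\alpha
\]
is a kernel from $M$ to $M$ in the sense of Definition \ref{def:kernel}. It induces the identity on cohomology, because each $\Phi(1,\cdot)$ is homotopic to the identity.

We choose $\kappa$ and $\delta>0$ with $\kappa+\delta\operatorname{diam}M<r$. Then $\bE|\Phi(s,x)-x|<r$ for all $s$ and $x$. Hence $\cL(\Phi(s,X))\in B(\mu_0,2r)$ whenever $\cL(X)\in O'$. By \eqref{eq:expansion} and \eqref{eq:moments}, we have $\Phi_1^\sharp\omega=P^\sharp\omega$ on bounded frames, and then on all frames by continuity. Lemma \ref{lem:homotopy} gives an operator $K_1$ such that, on $O'$,
\begin{equation}
\label{eq:first}
P^\sharp\omega-\omega=dK_1\omega+K_1d\omega .
\end{equation}

\emph{Step 2: a linear homotopy.}
Choose $\nu\in O'$ with a smooth positive density. By a conformal change, we find an auxiliary metric on $M$ whose Riemannian measure is $\nu$. Let $\Pi$ and $Q$ be the operators in \eqref{eq:hodge} for this metric. Then $\Pi$ is a kernel from $M$ to $M$, and $\Pi f=\int f\,d\nu$ on functions.

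The operator $h=PQ+QP\Pi$ lowers degrees by one. It has a smooth integral kernel, because $P$ is smoothing and $\Pi$ is smoothing of finite rank. Since $P$ induces the identity on cohomology, we have $\Pi P\Pi=\Pi$. Therefore
\[
dh+hd=P(I-\Pi)+(I-\Pi)P\Pi=P-\Pi .
\]
For $\alpha\in\Omega^\bullet(M)$, we define a form on $\bR\times M$ by
\[
R\alpha=\big(1-\lambda(s)\big)P\alpha+\lambda(s)\Pi\alpha-d\lambda\wedge h\alpha .
\]
We have
\[
dR\alpha-Rd\alpha=d\lambda\wedge(\Pi-P+dh+hd)\alpha=0,
\]
so that $R$ is a kernel from $\bR\times M$ to $M$. At $Y=(s,X)$ with $\cL(X)\in O'$, the measure in \eqref{eq:sharp} is
\[
\big(1-\lambda(s)\big)\cL(\Phi(1,X))+\lambda(s)\nu\in B(\mu_0,2r).
\]
Lemma \ref{lem:homotopy} gives an operator $K_2$ with $\Pi^\sharp\omega-P^\sharp\omega=dK_2\omega+K_2d\omega$. Adding \eqref{eq:first}, we find that every closed $\omega$ satisfies
\begin{equation}
\label{eq:total}
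\omega=\Pi^\sharp\omega-d(K_1+K_2)\omega\qquad\text{on }O'.
\end{equation}
Moreover, $(K_1+K_2)\omega\in\cG^{k-1}(O')$ if $\omega\in\cG^k(O)$.

\emph{Step 3: identification of $\Pi^\sharp\omega$.}
Let $(\alpha_{j,b})_b$ be an orthonormal basis of the harmonic $j$-forms for the auxiliary metric. Let $\alpha_{j,b}^\vee$ be the multivector fields dual to them for that metric. For the kernel $\Pi$, Equation \eqref{eq:moments} gives
\[
\rho\,dx=\nu,\qquad Z_B=\sum_b\bE\big[\alpha_{|B|,b}(V_B)\big]\,\alpha_{|B|,b}^\vee .
\]
The measure $\nu$ does not depend on the frame. So, by \eqref{eq:sharp}, $\Pi^\sharp\omega$ is a linear combination with \emph{constant} coefficients of the products
\[
\prod_{B\in\pi}\bE\big[\alpha_{|B|,b_B}(V_B)\big],\qquad\pi\in\scP_p[k].
\]
It is alternating, so it equals its antisymmetrisation. The antisymmetrisation of each product is a multiple of the wedge product of the forms $\hat\alpha_{|B|,b_B}$.

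Each $\alpha_{j,b}$ is closed of degree $j\le p$. Replacing it by the representative chosen in Subsection \ref{subsec:results} changes these wedge products by exact forms. Together with \eqref{eq:total}, this proves (i).

Finally, $\int df(Z_{\{1\}})\,d\nu=\bE[(\Pi df)(V_1)]=0$ for all $f$, so that $Z_{\{1\}}$ defines a null velocity. If $\omega$ is an Otto form of positive degree, Proposition \ref{prop:expansion}(iii) then gives $\Pi^\sharp\omega=0$. This proves (ii).
\end{proof}

\subsection{Independence of the classes}

\begin{lemma}
\label{lem:independence}
Let $M$ be closed and let $a\in\cA^k$ be non-zero, with $k\ge1$. Then $\hat a_{X^{(k)}}$ has non-zero class in $H^k(M^k)$. Moreover, $\hat a$ is not exact on any non-empty open set $O$.
\end{lemma}

\begin{proof}
Let $\mu_0\in\cP_p(M)$ and $\epsilon\in(0,1]$. Consider the plot $X$ on $M^k$ that equals $X^{(k)}$ with probability $\epsilon$, and otherwise equals a fixed random variable with law $\mu_0$. For a generator $\alpha$, we have
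\[
\hat\alpha_X=\frac{\epsilon}{k}\sum_{i=1}^k\pr_i^*\alpha,
\]
where $\pr_i:M^k\to M$ is the $i$-th projection.

Let $r\le k$ be the largest number of generators in a monomial of $a$. By the K\"unneth formula, $H^\bullet(M^k)=H^\bullet(M)^{\otimes k}$. We project the class of $\hat a_X$ on the summand
\[
H^{>0}(M)^{\otimes r}\otimes H^0(M)^{\otimes(k-r)}.
\]
Monomials with fewer than $r$ generators contribute nothing. A monomial with $r$ generators must place one of them in each of the first $r$ factors. It thus contributes $(\epsilon/k)^r$ times the signed sum of its tensor products over all orderings. This graded symmetrisation is injective on the $r$-th graded-symmetric power. Hence $\hat a_X$ has non-zero class, and $\epsilon=1$ gives the first claim.

If $\mu_0\in O$ and $\epsilon$ is small, all the laws of $X$ lie in $O$. A primitive of $\hat a$ on $O$ would then give a continuous distributional primitive of $\hat a_X$ on $M^k$. This is impossible, since smooth forms and distributional forms have the same cohomology \cite{deRham}.
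\end{proof}

\subsection{The Euclidean case}

If $f$ is a smooth map with bounded derivative between two of our manifolds, we write $f^\sharp\omega(X;V)=\omega(f(X);Df(X)V)$. This operation maps forms to forms. It commutes with $d$, because $f$ maps plots to plots. It also preserves Otto forms, by the observation leading to \eqref{eq:growth}.

\begin{proposition}
\label{prop:euclid}
Proposition \ref{prop:local} holds for $M=\bR^n$, with a neighbourhood $O'$ that depends only on $O$ and $\mu_0$.
\end{proposition}

\begin{proof}
Let $\chi:\bR^n\to[0,1]$ be smooth, equal to $1$ on the unit ball and supported in the ball of radius $2$. For $T>0$, we set
\[
\tau(x)=\chi(x/T)\,x,\qquad\Phi(s,x)=x+\lambda(s)\big(\tau(x)-x\big).
\]
If $\cL(X_0)=\mu_0$, then $\|\Phi(s,X_0)-X_0\|_{L^p}\le\|X_0\one_{\{|X_0|>T\}}\|_{L^p}$. We can therefore fix $T$ so large that $\cL(\Phi(s,X_0))\in O$ for all $s$. By continuity, and since $\lambda$ takes values in a compact set, the same holds for all $X$ whose law lies in some neighbourhood of $\mu_0$. On this neighbourhood, Lemma \ref{lem:homotopy} gives, for every closed $\omega$,
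\begin{equation}
\label{eq:truncate}
\omega=\tau^\sharp\omega-dK\omega .
\end{equation}

Let $\Sigma\subset\bR^{m+1}$ be the sphere of radius $3T$, where $m>\max(n,p)$. Then $\cA_p(\Sigma)=\bR$. Let $q:\Sigma\to\bR^n$ be the projection on the first $n$ coordinates, and define $\iota:\bR^n\to\Sigma$ by
\[
\iota(x)=\Big(\tau(x),\sqrt{9T^2-|\tau(x)|^2},0,\dots,0\Big).
\]
Both maps are smooth with bounded derivative, and $q\circ\iota=\tau$.

The form $q^\sharp\omega$ is closed on an open subset of $\cP_p(\Sigma)$ that contains $\cL(\iota(X_0))$. By Proposition \ref{prop:local}, near this measure it is constant if $k=0$, and it equals some $d\eta$ if $k\ge1$. Moreover, $\eta\in\cG^{k-1}$ if $\omega\in\cG^k$. Hence, near $\mu_0$, the form $\tau^\sharp\omega=\iota^\sharp q^\sharp\omega$ is constant or equal to $d\iota^\sharp\eta$. We conclude by \eqref{eq:truncate}.
\end{proof}

\subsection{From local to global}

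\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $O$ is separable and metrisable. It is locally contractible, because balls for $W_p$ are convex and linear interpolation is continuous.

We first check that $\cG^0$ has partitions of unity. The topology of $\cP_p(M)$ is generated by the maps $\mu\mapsto\int f\,d\mu$, where $f\in C_c^\infty(M)$ or $f(x)=(1+|x|^2)^{p/2}$. Given an open cover of $O$, we can thus find for each point a cylinder function $\psi$, with values in $[0,1]$, that equals $1$ near the point and is supported in a member of the cover. By separability, there are countably many such functions $\psi_1,\psi_2,\dots$ for which the interiors of the sets $\{\psi_i=1\}$ cover $O$. The functions $\psi_i\prod_{j<i}(1-\psi_j)$ form a locally finite partition of unity, and they belong to $\cG^0$ by Example \ref{ex:hat}. It follows that all the sheaves $\cG^k$ and $\cF^k$ are fine.

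By Propositions \ref{prop:local} and \ref{prop:euclid}, $\cG^\bullet$ is a resolution of the constant sheaf $\bR$. Assertion (i) follows from (S1).

By the same propositions, the map $a\mapsto[\hat a]$ from $\cA$ to the cohomology of each stalk of $\cF^\bullet$ is surjective. It is injective by Lemma \ref{lem:independence}, the case $k=0$ and the case $M=\bR^n$ being obvious. Now $\cA$ is finite-dimensional in each degree, and we give it the zero differential. Then $\cG^\bullet\otimes\cA$ is a complex of fine sheaves, each stalk of which has cohomology $\cA$. The morphism of sheaves of differential graded algebras
\[
\cG^\bullet\otimes\cA\longrightarrow\cF^\bullet,\qquad \eta\otimes a\longmapsto\eta\wedge\hat a,
\]
therefore induces an isomorphism on the cohomology of each stalk. Assertion (ii) follows from (S2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
The space $\cP_p(M)$ is contractible. By Theorem \ref{thm:main}, the complex $\cG^\bullet(\cP_p(M))$ has no cohomology in positive degrees, and the cohomology of $\cF^\bullet(\cP_p(M))$ is $\cA$. A closed Otto form belongs to $\cG^\bullet$, so the first claim follows. The displayed product is the Poincar\'e series of $\cA$.

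Finally, a closed $k$-form can be written as $\omega=\hat a+d\eta$, and then $\omega_{X^{(k)}}$ has the same class as $\hat a_{X^{(k)}}$. By Lemma \ref{lem:independence}, this class vanishes if and only if $a=0$, that is, if and only if $\omega$ is exact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL}
S. Albeverio, A. Daletskii and E. Lytvynov,
\emph{De Rham cohomology of configuration spaces with Poisson measure},
J. Funct. Anal. \textbf{185} (2001), 240--273.

\bibitem{AG}
L. Ambrosio and W. Gangbo,
\emph{Hamiltonian ODEs in the Wasserstein space of probability measures},
Comm. Pure Appl. Math. \textbf{61} (2008), 18--53.

\bibitem{AGS}
L. Ambrosio, N. Gigli and G. Savar\'e,
\emph{Gradient flows in metric spaces and in the space of probability measures},
2nd ed., Birkh\"auser, 2008.

\bibitem{Bredon}
G. E. Bredon,
\emph{Sheaf theory},
2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

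\bibitem{CD}
R. Carmona and F. Delarue,
\emph{Probabilistic theory of mean field games with applications I},
Springer, 2018.

\bibitem{DS}
F. Delarue and W. Salkeld,
\emph{Probabilistic rough paths II: Lions-Taylor expansions and random controlled rough paths},
arXiv preprint, 2022.

\bibitem{DSP}
L. Dello Schiavo and A. Pinamonti,
\emph{A `global' perspective on the differential geometry of Wasserstein spaces},
arXiv:2607.27121, 2026.

\bibitem{DT}
A. Dold and R. Thom,
\emph{Quasifaserungen und unendliche symmetrische Produkte},
Ann. of Math. \textbf{67} (1958), 239--281.

\bibitem{GKP}
W. Gangbo, H. K. Kim and T. Pacini,
\emph{Differential forms on Wasserstein space and infinite-dimensional Hamiltonian systems},
Mem. Amer. Math. Soc. \textbf{211} (2011), no. 993.

\bibitem{GT1}
W. Gangbo and A. Tudorascu,
\emph{Lagrangian dynamics on an infinite-dimensional torus; a weak KAM theorem},
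Adv. Math. \textbf{224} (2010), 260--292.

\bibitem{GT2}
W. Gangbo and A. Tudorascu,
\emph{Weak KAM theory on the Wasserstein torus with multidimensional underlying space},
Comm. Pure Appl. Math. \textbf{67} (2014), 408--463.

\bibitem{Godement}
R. Godement,
\emph{Topologie alg\'ebrique et th\'eorie des faisceaux},
Hermann, 1958.

\bibitem{Jones}
V. F. R. Jones,
\emph{The Potts model and the symmetric group},
in: Subfactors (Kyuzeso, 1993), World Scientific, 1994, 259--267.

\bibitem{Lav}
H. Lavenant,
\emph{Harmonic mappings valued in the Wasserstein space},
J. Funct. Anal. \textbf{277} (2019), 688--785.

\bibitem{Lott}
J. Lott,
\emph{Some geometric calculations on Wasserstein space},
Comm. Math. Phys. \textbf{277} (2008), 423--437.

\bibitem{Mac}
I. G. Macdonald,
\emph{The Poincar\'e polynomial of a symmetric product},
Proc. Cambridge Philos. Soc. \textbf{58} (1962), 563--568.

\bibitem{Otto}
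F. Otto,
\emph{The geometry of dissipative evolution equations: the porous medium equation},
Comm. Partial Differential Equations \textbf{26} (2001), 101--174.

\bibitem{deRham}
G. de Rham,
\emph{Differentiable manifolds: forms, currents, harmonic forms},
Grundlehren der mathematischen Wissenschaften 266, Springer, 1984.

\bibitem{White}
B. White,
\emph{Homotopy classes in Sobolev spaces and the existence of energy minimizing maps},
Acta Math. \textbf{160} (1988), 1--17.

\end{thebibliography}

\end{document}
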